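\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.3in,bottom=1.6in,left=1.3in,right=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OL}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
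\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\title{Hecke algebras and integral points\\ on Hilbert moduli schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the explicit bounds of von K\"anel and Kret for integral points on Hilbert moduli schemes. Let $g$ be the degree of the totally real field and let $N$ be the product of the bad primes. Their height bound $(3g)^{144g}N^{24}$ becomes $(8g)^6N\log(3N)^2$. The exponent $(8g)^8$ of $N$ in their bound for the number of points becomes $1+o(1)$, and it becomes $o(1)$ for the Hilbert modular varieties $Y_1(\mathfrak n)$. These results are unconditional and explicit in all parameters. Assuming Vojta's inequality, of which a proof has been announced, we also obtain the optimal height bound for fixed $g$ over arbitrary number fields.
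\end{abstract}

\tableofcontents

\section{Introduction}

Von K\"anel and Kret \cite{vKK19} bounded the height and the number of the $S$-integral points of any Hilbert moduli scheme. The purpose of this paper is to lower both bounds substantially while keeping them explicit. Throughout, $L$ denotes a totally real number field, $g$ its degree and $\OL$ its ring of integers.

\paragraph{Hilbert moduli schemes.} The Hilbert moduli stack $\cM$ of $L$ classifies polarized abelian schemes of relative dimension $g$ with an action of $\OL$. Following \cite{vKK19}, a scheme $Y$ is called a Hilbert moduli scheme of a presheaf $\cP$ on $\cM$ when some object of $\cM(Y)$ represents $\cP$. A point $P$ of $Y$ then amounts to an object $x$ of $\cM$ together with a level structure, that is an element of $\cP(x)$. We write $A_P$ for the underlying abelian scheme and $h_\phi(P)$ for its stable Faltings height $h_F(A_P)$. The supremum of $|\cP(x)|$ over $x\in\cM(\CC)$ is denoted by $|\cP|_\CC$. The basic examples are the Hilbert modular varieties with sufficiently fine level structure.

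\subsection{Results}

Let $S$ be a finite set of primes with product $N_S$, put $\ZZ_S=\ZZ[1/N_S]$ and let $\nu\geq 1$ be an integer. Our bounds are expressed in terms of
\[
N=\rad(\nu N_S),\qquad s=1+|\{p \textnormal{ prime};\ p\mid N\}|,\qquad \Xi=\Bigl(2+\frac{\log N}{s}\Bigr)^{s}.
\]
Since $s\ll \log N/\log\log N$ for large $N$, we have $\Xi=N^{o(1)}$ as $N\to\infty$. If $s$ is bounded, then $\Xi$ grows at most like a power of $\log N$. The following is a special case of Theorem~\ref{thm:main}.

\medskip
\noindent{\bf Theorem A.}
{\itshape Let $Y$ be a variety over $\ZZ$ such that $Y_{\ZZ[1/\nu]}$ is a Hilbert moduli scheme of a presheaf $\cP$ on $\cM$. Put $e_g=(6g)^4$.
\begin{itemize}
\item[(i)] For all $P\in Y(\ZZ_S)$ we have $h_\phi(P)\leq (8g)^6N\log(3N)^2$.
\item[(ii)] We have
\[
|Y(\ZZ_S)|\leq\sum_{P\in Y(\ZZ_S)}\max(1,h_\phi(P))\leq |\Pic(\OL)[2]|\,|\cP|_\CC\, N\,\Xi^{e_g}.
\]
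\item[(iii)] The number of $P\in Y(\ZZ_S)$ such that $A_P$ has a nonzero rational torsion point is at most $|\Pic(\OL)[2]|\,|\cP|_\CC\,\Xi^{e_g}$.
\end{itemize}}
\medskip

Under the same hypothesis, \cite[Thm 4.1]{vKK19} gives
\[
h_\phi(P)\leq (3g)^{144g}N^{24}\qquad\textnormal{and}\qquad |Y(\ZZ_S)|\leq |\Pic(\OL)|\,|\cP|_\CC\,(2N)^{(8g)^8}.
\]
As $\Xi\leq 2N^{3/2}$, Theorem A is stronger for all $g$ and $N$. The height bound is now polynomial in $g$ and almost linear in $N$. In the count, the exponent of $N$ tends to $1$ for every $g$. The class number is replaced by the order of the $2$-torsion of the class group, and this factor cannot be removed (Remark~\ref{rem:pic}).

\paragraph{Applications.} Let $\mathfrak n\neq\OL$ be a nonzero ideal of $\OL$ of norm $n$. Consider the moduli problem $\cP_1(\mathfrak n)$ of points of exact order $\mathfrak n$. As in \cite[\S 4.1]{vKK19}, assume that it is represented over $\ZZ[1/n]$ by a variety $Y_1(\mathfrak n)$. Then (iii) applies to every point, and the polynomial bound of \cite[Cor 4.2]{vKK19} turns into a subpolynomial one.

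\medskip
\noindent{\bf Corollary.}
{\itshape Let $Y$ be a variety over $\ZZ$ with $Y_{\ZZ[1/n]}\cong Y_1(\mathfrak n)$, and take $\nu=n$. Then
\[
|Y(\ZZ_S)|\leq |\Pic(\OL)[2]|\Bigl(2+\frac{\log N}{s}\Bigr)^{(6g)^4s}.
\]
In particular $|Y(\ZZ_S)|\ll_{g,\epsilon}|\Pic(\OL)[2]|\,(nN_S)^\epsilon$ for every $\epsilon>0$.}

\paragraph{Related work.} The bounds of \cite{vKK19} rest on von K\"anel's effective Shafarevich theorem for abelian varieties of $\GL_2$-type \cite{vK21}. They were extended to coarse Hilbert moduli schemes in \cite{vKK23}, with the exponents $24g$ and $4^{8g}$. Alp\"oge obtained an algorithmic height bound over totally real fields of odd degree \cite{Alp21a} and an a priori count over all number fields \cite{Alp21b}. For semistable abelian varieties, height bounds of about the size of (i) in terms of $N$ are accessible through Ullmo's work on $J_0(N)$ \cite{Ull00}. Statement (i) needs no assumption on the reduction.

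More is known for $g=1$. Pasten \cite{Pas26} bounds the height of an elliptic curve of conductor $N_E$ by $O(N_E\log\log N_E)$. This is slightly better than (i) for semistable curves, but in general $N_E$ can have size $N^2$. For $g=1$, the results of Helfgott--Venkatesh \cite{HV06} and Evertse \cite{Eve84} give better counts than (ii) and (iii) respectively. Our counting results are therefore of interest for $g\geq 2$.

\paragraph{The optimal bounds.} For fixed $g$ one expects the height to be $O(\log N)$ and the number of points to be $O(N^\epsilon)$. Theorem A reaches the second goal only for points with torsion, and it does not reach the first. OpenAI has recently announced a proof of Vojta's truncated height inequality; see \cite[Thm 2.2]{JOP26}. Assuming this inequality, we show in Proposition~\ref{prop:vojta} that
\[
h_\phi(P)\leq \bigl(\tfrac g2+\epsilon\bigr)\log N+c(g,\epsilon),
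\]
together with the analogue over any number field. The coefficient $g/2$ is best possible. One should expect Vojta's inequality to sharpen the count for fixed $g$ as well. However, its constants are attached to individual varieties and are only asserted to be computable. It thus provides neither explicit bounds nor an estimate for the growth in $g$. The proof of Theorem A makes no use of it.

\subsection{Idea of proofs}

By modularity, each point of $Y(\ZZ_S)$ determines an element of the set $\cF$ of weight two newforms with trivial character, with coefficients in $\OL$ and with level composed of primes dividing $N$. All these levels divide $M^2$ for an integer $M\leq 90g^2N$. Any $m$ newforms of level dividing $M^2$ admit a nonzero $m\times m$ determinant of Hecke eigenvalues of size at most $M^{7m}$. We use this elementary fact twice.

First, it bounds the discriminant of a Hecke algebra of rank $m$. The discriminant controls the denominators of all Hecke projectors at once, and these control the Faltings heights. Passing from congruences to heights is a known strategy \cite{MP13,vK14,Pas26}; see \cite{Ull00} for the role of the discriminant and \cite{ARS12} for that of the projectors. Applied to all forms of level $M^2$, it gives a bound which is quadratic in $N$. To save a factor $N$ we pass to the modular curve of full level $M$, on which $\PGL_2(\ZZ/M)$ acts. A projector with small denominator removes all newforms except those which share a representation of this group with the given one. Only about $M$ newforms share a given representation, as one knows from the count of forms with prescribed types \cite{Wei09}.

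Secondly, the same determinant is divisible by a high power of a prime $\lambda$ of $\OL$ if the $m$ newforms are congruent modulo $\lambda$. This is the determinant method of Bombieri--Pila \cite{BP89}, in the $p$-adic form of Heath-Brown \cite{HB02}. We apply it to a space of Galois deformations \cite{Maz89} rather than to $Y$. To state the result, let $\ell$ be the prime below $\lambda$ and let $\Gamma_\ell$ be the Galois group of the maximal extension of $\QQ$ unramified outside $\ell N\infty$.

\medskip
\noindent{\bf Theorem B.}
{\itshape Let $\bar\rho:\Gamma_\ell\to\GL_2(\OL/\lambda)$ be a continuous semisimple representation. Put $r=4+\dim H^1(\Gamma_\ell,\ad\bar\rho)$ and $j=\lfloor 250g^2\log(3N)\rfloor$. Then at most $2\binom{r+j}{r}$ newforms in $\cF$ have residual representation $\bar\rho$ at $\lambda$.}
\medskip

A rational torsion point makes $\bar\rho$ the sum of the trivial and the cyclotomic character. Herbrand's theorem then gives $r\leq 16s$, whatever $\ell$ is.

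It remains to count the points with a given newform. We do this by counting Galois stable lattices, which avoids the count of $\OL$-structures in \cite[\S 10]{vKK19}. Complex conjugation confines the stable lattices at $\lambda$ to a small neighbourhood of a segment in the tree of all lattices. Therefore the isogeny estimate enters only through its logarithm.

\subsection{Organization of the paper}

\paragraph{Outline of the paper.} Section~\ref{sec:newforms} attaches newforms to integral points, and Section~\ref{sec:statement} contains the main result. Two lemmas on determinants are proved in Section~\ref{sec:det}. We bound heights in Section~\ref{sec:heights}, the size of isogeny classes in Section~\ref{sec:isog} and the number of congruent newforms in Section~\ref{sec:cong}. These estimates are assembled in Section~\ref{sec:proofs}. Section~\ref{sec:vojta}, which is the only conditional one, treats arbitrary number fields.

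\paragraph{Conventions and notation.} Varieties are separated schemes of finite type. We fix an embedding $L\subset\RR$. The stable height $h_F$ has Faltings' normalization \cite{Fal83}, as in \cite{vKK19}. Except in Section~\ref{sec:vojta}, abelian varieties and their morphisms are defined over $\QQ$. An abelian scheme over an open subscheme of $\Spec(\ZZ)$ is identified with its generic fiber.

A newform $f=\sum a_n(f)q^n$ is always normalized and cuspidal, of weight two and with trivial character. We write $M_f$ for its level, $K_f$ for its coefficient field and $A_f$ for the associated optimal quotient of $J_0(M_f)$. We put $\psi(n)=n\prod_{p\mid n}(1+1/p)$, so that $\psi(n)\leq n(1+\log n)$. By the valence formula, a nonzero element of $S_2(\Gamma_0(n))$ vanishes at $\infty$ to order at most $\psi(n)/6$. In particular this space has dimension at most $\psi(n)/6$.

\section{Hilbert moduli schemes and newforms}\label{sec:newforms}

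From now on $\cM=\cM^I$ may be the Hilbert moduli stack of any fractional ideal $I$ of $\OL$ with a notion of positivity \cite[\S 3.1]{vKK19}. Its objects are triples $(A,\iota,\varphi)$, where $\iota:\OL\to\End(A)$ is a ring morphism and $\varphi$ is an $I$-polarization. The latter induces an $\OL$-linear isomorphism $I\otimes_\OL A\cong A^\vee$.

Let $N\geq1$ be squarefree and put $U=\Spec(\ZZ[1/N])$. Define $s$ and $\Xi$ as above, and write $\xi=2+s^{-1}\log N$. Then $\Xi=\xi^s$ and
\begin{equation}\label{eq:xi}
2^s\leq \Xi,\qquad 1\leq \log(3N)\leq s\xi\leq\Xi .
\end{equation}

\paragraph{Forgetful maps.} Let $[\cM(U)]$ be the set of isomorphism classes in $\cM(U)$, and let $|\cP|_U$ be the supremum of $|\cP(x)|$ over $x\in\cM(U)$. We use two facts from \cite[Lem 8.1, Cor 9.2]{vKK19}.
\begin{itemize}
\item[(F1)] If $Y$ is a Hilbert moduli scheme of $\cP$, then each fiber of $Y(U)\to[\cM(U)]$ has at most $|\cP|_U$ elements.
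\item[(F2)] At most $2^g$ elements of $[\cM(U)]$ have a given underlying pair $(A,\iota)$, up to isomorphism.
\end{itemize}

\paragraph{Modularity.} Let $\cF$ be the set of newforms $f$ with $K_f\subseteq L$ and $\rad(M_f)\mid N$. Take $f\in\cF$, and let $\lambda\mid\mu\mid\ell$ be primes of $L$, $K_f$ and $\QQ$. We have $\End^0(A_f)=K_f$, and the $\mu$-adic Tate module $V_\mu(A_f)$ is an odd irreducible two-dimensional representation of $\Gamma_\ell$. For $p\nmid \ell N$, a Frobenius element at $p$ has characteristic polynomial $X^2-a_p(f)X+p$. We denote by $\rho_{f,\lambda}$ the extension of scalars of $V_\mu(A_f)$ to $L_\lambda$. The residual representation $\bar\rho_{f,\lambda}$ is its semisimplified reduction.

Let $(A,\iota,\varphi)\in\cM(U)$. By \cite[Thm 2.1]{Rib92}, $A$ is isogenous to a power of a simple abelian variety $B$ such that $\End^0(B)$ is a field of degree $\dim B$. This field is the center of $\End^0(A)$. It lies in $L$, since $L$ is its own centralizer in $\End^0(A)$; see \cite[Lem 5.5]{vKK19}. By \cite[Thm 4.4]{Rib92} and \cite{KW09}, $B$ is isogenous to some $A_f$. Here $f$ has trivial character and $B$ has conductor $M_f^{\dim B}$; see \cite[Lem 3.1]{Mar23}. We choose the Galois conjugate $f$ for which the resulting embedding $K_f\to L$ is the inclusion. Then $f\in\cF$ and $V_\lambda(A)\cong\rho_{f,\lambda}$ for all $\lambda$. This defines a map
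\begin{equation}\label{eq:modmap}
[\cM(U)]\to\cF .
\end{equation}
By the Skolem--Noether theorem, two objects with the same image are $\OL$-linearly isogenous.

\paragraph{Levels.} Write $\QQ(\zeta_n)^+=\QQ(\zeta_n+\zeta_n^{-1})$. For each prime $p$, let $r_p\geq 0$ be maximal with $\QQ(\zeta_{p^{r_p}})^+\subseteq L$. We put
\[
w=\prod_p p^{r_p}\qquad\textnormal{and}\qquad M=6wN.
\]
Note that $12\mid w$, and that $\QQ(\zeta_n)^+\subseteq L$ implies $n\mid w$.

\begin{lemma}\label{lem:level}
The level of each $f\in\cF$ divides $M^2$. Moreover
\[
w\leq 15g^2,\qquad M\leq 90g^2N,\qquad 1+\log M\leq 6g\log(3N).
\]
\end{lemma}

\begin{proof}
Let $p\mid N$ and $k=v_p(M_f)$. We use Martin's refinement \cite[Prop 2.1]{Mar23} of a theorem of Brumer. It says that if $p$ is odd and $k\geq 3$, or if $p=2$ and $k\geq 9$, then $K_f$ contains $\QQ(\zeta_{p^r})^+$ for $r=\lceil (k-v_p(3))/2\rceil-1-v_p(2)$. In these cases $k\leq 2(r_p+1+v_p(6))=2v_p(M)$. In the other cases the same inequality is clear, because $r_2\geq 2$.

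The fields $\QQ(\zeta_{p^{r_p}})^+$ are linearly disjoint, so their degrees $d_p$ satisfy $\prod d_p\leq g$. We have $2^{r_2}=4d_2$ and $3^{r_3}=3d_3$. If $p\geq5$ and $r_p\geq1$, then $p^{r_p}=2pd_p/(p-1)$ and $d_p\geq(p-1)/2$. Hence $5^{r_5}\leq \frac54d_5^2$, and $p^{r_p}\leq d_p^2$ for $p\geq 7$. This gives $w\leq 15g^2$. The last inequality follows from $1+\log(30g^2)\leq 5g$.
\end{proof}

\paragraph{Isogeny estimates.} Let $A$ and $A'$ be isogenous abelian varieties of dimension at most $g$. The Masser--W\"ustholz theorem, in the version of Gaudron--R\'emond \cite[Thm 1.4]{GR14}, provides an isogeny $A\to A'$ of degree at most
\[
\kappa(A)=\bigl((14g)^{64g^2}\max(1,h_F(A))^2\bigr)^{1024g^3}.
\]
An isogeny of degree $d$ changes $h_F$ by at most $\frac12\log d$. Since $\log(14g)\leq 3g$, we obtain
\begin{equation}\label{eq:isog}
h_F(A')-h_F(A)\leq\tfrac12\log\kappa(A)\leq 3\cdot 2^{15}g^6+2^{10}g^3\log\max(1,h_F(A)).
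\end{equation}

\section{Statement of main result}\label{sec:statement}

Let $S$ be a finite set of primes and let $\nu\geq1$. We apply the notation of Section~\ref{sec:newforms} with $N=\rad(\nu N_S)$. In particular the polarization module $I$ is arbitrary.

\begin{theorem}\label{thm:main}
Let $Y$ be a variety over $\ZZ$ such that $Y_{\ZZ[1/\nu]}$ is a Hilbert moduli scheme of a presheaf $\cP$ on $\cM^I$. Put $e_g=(6g)^4$.
\begin{itemize}
\item[(i)] For all $P\in Y(\ZZ_S)$ we have $h_\phi(P)\leq (8g)^6N\log(3N)^2$.
\item[(ii)] We have $\sum_{P\in Y(\ZZ_S)}\max(1,h_\phi(P))\leq |\Pic(\OL)[2]|\,|\cP|_U\,N\,\Xi^{e_g}$.
\item[(iii)] At most $|\Pic(\OL)[2]|\,|\cP|_U\,\Xi^{e_g}$ points $P\in Y(\ZZ_S)$ satisfy $A_P(\QQ)_{\rm tors}\neq0$.
\end{itemize}
\end{theorem}

This implies Theorem A, because $|\cP|_U\leq|\cP|_\CC$ by \cite[Lem 8.2]{vKK19}. The Corollary also holds for every $I$. Both results are proved in Section~\ref{sec:proofs}.

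\section{Determinants and discriminants}\label{sec:det}

The first lemma supplies the determinant used in Sections~\ref{sec:heights} and~\ref{sec:cong}.

\begin{lemma}\label{lem:det}
Let $Q\geq4$ be an integer, and let $f_1,\dots,f_m$ be distinct newforms whose levels divide $Q^2$. There are positive integers $n_1,\dots,n_m$ prime to $Q$ such that the algebraic integer $\det(a_{n_k}(f_i))$ is nonzero and all its conjugates have absolute value at most $Q^{7m}$.
\end{lemma}

\begin{proof}
We have $m\leq\dim S_2(\Gamma_0(Q^2))\leq Q^3$. Deleting the coefficients of index divisible by $p$ multiplies the level by a divisor of $p^2$. Hence the series $\sum_{(n,Q)=1}a_n(f_i)q^n$ lie in $S_2(\Gamma_0(Q^4))$. They are linearly independent by strong multiplicity one and the independence of characters. A nonzero element of this space has a nonzero coefficient of index at most $\psi(Q^4)/6\leq Q^5$. So some determinant as in the statement, with all $n_k\leq Q^5$, is nonzero. All conjugates of $a_n(f_i)$ have absolute value at most $\sigma_0(n)\sqrt n\leq 2n$. Hadamard's inequality now gives the bound $(2Q^5\sqrt m)^m\leq Q^{7m}$.
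\end{proof}

The second lemma is an arithmetic form of the classical inequality between the conductor and the delta invariant of a singular curve.

\begin{lemma}\label{lem:disc}
Let $R$ be an order in a product $K_1\times\dots\times K_t$ of number fields, with primitive idempotents $\varepsilon_1,\dots,\varepsilon_t$. There are positive integers $\eta_i$ with $\eta_i\varepsilon_i\in R$ such that $\eta_1\cdots\eta_t$ divides $\disc(R)$.
\end{lemma}

\begin{proof}
Let $R^*$ be the dual of $R$ under the trace form, with $\ZZ$-basis $x_1,\dots,x_m$. Let $\mathfrak a_i$ be the fractional ideal of $K_i$ generated by $\varepsilon_ix_1,\dots,\varepsilon_ix_m$. It contains $\OL_{K_i}$, because $R^*$ contains the maximal order. Put $\eta_i=[\mathfrak a_i:\OL_{K_i}]$. The elements of $\eta_i\varepsilon_iR^*$ are integral, so $\eta_i\varepsilon_i$ lies in $R^{**}=R$.

Multiplication by any $x_k$ maps $R$ into $R^*$, and $[R^*:R]=|\disc(R)|$. Computing the determinant of multiplication by $\sum X_kx_k$ in bases of $R$ and $R^*$, we find that
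\[
\disc(R)\prod_{i=1}^t N_{K_i/\QQ}\Bigl(\sum_k X_k\varepsilon_ix_k\Bigr)\in\ZZ[X_1,\dots,X_m].
\]
By Gauss' lemma, the $i$-th norm form has content $N(\mathfrak a_i)=1/\eta_i$, and the content is multiplicative. The divisibility follows.
\end{proof}

\section{Faltings heights}\label{sec:heights}

For a newform $f$ we put $\theta_f=\max(1,h_F(A_f)/\dim A_f)$. The aim of this section is the following result.

\begin{proposition}\label{prop:theta}
Each $f\in\cF$ satisfies $\theta_f\leq 16g\,\psi(M)\log M$. Moreover
\[
\sum_{f\in\cF}\theta_f\leq 16g\,N\,\Xi^{36g}\log M .
\]
\end{proposition}

We first record its consequences for whole isogeny classes.

\begin{corollary}\label{cor:height}
Let $f\in\cF$, and let $A$ be an abelian variety of dimension at most $g$ which is isogenous to a power of $A_f$. Then
\begin{itemize}
\item[(i)] $h_F(A)\leq(8g)^6N\log(3N)^2$,
\item[(ii)] $\max(1,h_F(A))\leq 2^{17}g^6\theta_f$,
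\item[(iii)] $\log\kappa(A)\leq 2^{18}g^6\log(3N)$.
\end{itemize}
\end{corollary}

\begin{proof}
The power of $A_f$ has height at most $g\theta_f$. Hence \eqref{eq:isog} gives
\[
h_F(A)\leq g\theta_f+3\cdot2^{15}g^6+2^{10}g^3\log(g\theta_f),
\]
which implies (ii). Put $H=g^6N\log(3N)^2$. Proposition~\ref{prop:theta} and Lemma~\ref{lem:level} show that $g\theta_f\leq 16\cdot 90\cdot 36\,H\leq 2^{16}H$. Further $\log(2^{18}H)\leq 16g\log(3N)$. Thus $h_F(A)\leq(2^{16}+3\cdot2^{15}+2^{14})H\leq 2^{18}H$, which is (i). Inserting (i) into \eqref{eq:isog} gives $\log\kappa(A)\leq 3\cdot 2^{16}g^6+2^{15}g^4\log(3N)$, and (iii) follows.
\end{proof}

\subsection{Heights and Hecke projectors}

Let $f$ be a newform. Let $\varepsilon_f$ be the Hecke equivariant projector of $H_1(X_0(M_f),\QQ)$ onto the part belonging to the conjugates of $f$. We denote by $d_f$ the least positive integer such that $d_f\varepsilon_f$ preserves $H_1(X_0(M_f),\ZZ)$. The Hecke operators $T_n$ with $n$ prime to $M_f$ are self-adjoint for the intersection pairing, and hence so is $\varepsilon_f$. By Poincar\'e duality, $d_f$ can also be computed on cohomology.

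\begin{lemma}\label{lem:projector}
Every newform $f$ satisfies $\theta_f\leq\frac12\log(M_f^6d_f)$.
\end{lemma}

\begin{proof}
Put $\gamma=\dim A_f$. The period lattice of $A_f$ is $\Lambda=\varepsilon_fH_1(X_0(M_f),\ZZ)$. For integral classes $x,y$ we have $\langle\varepsilon_fx,\varepsilon_fy\rangle=\langle x,\varepsilon_fy\rangle\in d_f^{-1}\ZZ$. The pairing is nondegenerate on $\Lambda$, so its Pfaffian satisfies $|{\rm Pf}(\Lambda)|\geq d_f^{-\gamma}$.

Let $\omega_1,\dots,\omega_\gamma$ be a $\ZZ$-basis of the invariant differentials on the N\'eron model of $A_f$, and put $\alpha=\omega_1\wedge\dots\wedge\omega_\gamma$. We pull the $\omega_k$ back to $X_0(M_f)$ and form the matrix $\Omega=(\frac i2\int\omega_k\wedge\bar\omega_l)$. The metric on $A_f(\CC)$ dual to this hermitian product has the intersection pairing as its Riemann form. Its volume is therefore $|{\rm Pf}(\Lambda)|$. As the stable height is at most the height over $\QQ$, we get
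\[
h_F(A_f)\leq-\frac12\log\Bigl(2^{-\gamma}\int_{A_f(\CC)}|\alpha\wedge\bar\alpha|\Bigr)
=-\frac12\log\bigl(|{\rm Pf}(\Lambda)|\det\Omega\bigr).
\]

Let $\omega=\sum b_nq^n\,dq/q$ be a nonzero integral combination of the $\omega_k$. All $b_n$ are integers, by the N\'eron mapping property along the cusp $\infty$; see \cite[Thm 3.4]{ARS06}. The least $n$ with $b_n\neq0$ is at most $M_f(1+\log M_f)/6$. The strip $|{\rm Re}\,z|<\frac12$, ${\rm Im}\,z>1/M_f$ injects into $X_0(M_f)$. Integration over this strip gives
\[
\frac i2\int\omega\wedge\bar\omega\geq\frac{\pi}{n}\,e^{-4\pi n/M_f}\geq\frac{6\pi\,(eM_f)^{-2\pi/3}}{M_f(1+\log M_f)}\geq M_f^{-4}.
\]
The matrix $\Omega$ is real, since the $q$-expansions are. Minkowski's theorem thus yields $\det\Omega\geq(\gamma M_f^4)^{-\gamma}$. Finally $\gamma\leq M_f^2$ and $M_f\geq 11$, and the lemma follows.
\end{proof}

\subsection{Newforms with prescribed types}

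Put $G=\PGL_2(\ZZ/M)$, so that $|G|\leq M^3$. Let $X$ be the compact modular curve for $\PGL_2$ whose level is the kernel $K(M)$ of $\PGL_2(\hat\ZZ)\to G$. It is the possibly disconnected Riemann surface obtained by adding the cusps to $\PSL_2(\ZZ)\backslash(\mathbb H\times G)$. The group $G$ and the operators $T_n$ with $(n,M)=1$ act on $H^1(X,\ZZ)$, and these actions commute.

For a newform $f$, let $W_f$ be the space of $K(M)$-invariants in the finite part of the associated automorphic representation. The Eichler--Shimura isomorphism and multiplicity one give
\begin{equation}\label{eq:es}
H^1(X,\CC)\cong\bigoplus_f\,(W_f\oplus W_f),
\end{equation}
where $T_n$ acts on $W_f$ by $a_n(f)$. Both actions are defined over $\QQ$. Hence Galois conjugation of $f$ conjugates the character of the $G$-module $W_f$. In particular this character takes its values in $K_f$.

We have $W_f=\bigotimes_{p\mid M}W_{f,p}$, and we need two standard local facts.
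\begin{itemize}
\item[(L1)] If $p^k$ exactly divides $M$, then $\dim W_{f,p}\leq\psi(p^k)$.
\item[(L2)] If $k=1$ and $W_{f,p}$ is reducible, then it is the sum of a character of order at most two and the twist of the Steinberg representation by this character.
\end{itemize}
For subquotients of principal series, both facts follow from the Iwasawa decomposition. Indeed the invariants of a principal series are zero or induced from a character of the Borel subgroup of $\PGL_2(\ZZ/p^k)$. For supercuspidal representations, see \cite{Cas73,MY22} for (L1) and \cite[\S\S 11, 14]{BH06} for (L2).

For a set $\cR$ of irreducible complex characters of $G$, we put $\|\cR\|=\sum_{\tau\in\cR}\tau(1)$.

\begin{lemma}\label{lem:types}
Suppose that $\cR$ is stable under Galois conjugation. Let $f$ run through representatives of the Galois orbits of those newforms of level dividing $M^2$ for which all constituents of $W_f$ lie in $\cR$. Then $\sum_f\theta_f\leq16\|\cR\|\log M$.
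\end{lemma}

\begin{proof}
1. Let $\cH$ be the set of newforms $h$ of level dividing $M^2$ such that at least one constituent of $W_h$ lies in $\cR$. This set is Galois stable. We claim that $m=|\cH|$ is at most $\|\cR\|$. Indeed $H^1(X,\CC)$ embeds into $H^1(\PSL_2(\ZZ),\CC[G])$. In the latter, $\tau$ has multiplicity $\dim H^1(\PSL_2(\ZZ),\tau^\vee)$. This is at most $2\tau(1)$, because $\PSL_2(\ZZ)$ has two generators. By \eqref{eq:es}, $\tau$ occurs in $W_h$ for at most $\tau(1)$ newforms $h$, which proves the claim.

2. Let $R$ be the ring generated by the vectors $(a_n(h))_{h\in\cH}$ with $(n,M)=1$. By Lemma~\ref{lem:det}, it is an order in $\prod K_h$ with $|\disc(R)|\leq M^{14m}$. Here the product runs over the Galois orbits in $\cH$. Lemma~\ref{lem:disc} attaches to these orbits integers $\eta_h$ with $\prod\eta_h\leq M^{14m}$. Thus for each $f$ in the statement there is an integral polynomial $t_f$ in the $T_n$, $(n,M)=1$, with eigenvalue $\eta_f$ on the conjugates of $f$ and eigenvalue $0$ on the rest of $\cH$.

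3. Conjugation by $\diag(M,1)$, taken at the primes dividing $M$, moves $K(M)$ into the level subgroup of $X_0(M^2)$. We obtain a finite map $\pr:X\to X_0(M_f)$ such that $\pr^*$ and $\pr_*$ commute with the $T_n$, $(n,M)=1$. In particular $W_f\neq0$, so that $f$ does lie in $\cH$. Comparing hyperbolic areas gives $\deg(\pr)\leq|G|$.

As $\cR$ is Galois stable, the element $z=\sum_{\tau\in\cR}\sum_{x\in G}\tau(1)\tau(x^{-1})x$ lies in $\ZZ[G]$. It acts by $|G|$ on the representations in $\cR$, and by $0$ on the other irreducible ones. Consider the endomorphism
\[
t_f\circ\pr_*\circ\, z\circ\pr^*
\]
of $H^1(X_0(M_f),\ZZ)$. It kills the eigenspace of a newform $h\notin\cH$ because of $z$. It kills the eigenspace of any $h\in\cH$ not conjugate to $f$ because of $t_f$. On the conjugates of $f$ it acts by $\eta_f|G|\deg(\pr)$. So it equals $\eta_f|G|\deg(\pr)\,\varepsilon_f$, and hence $d_f\leq\eta_fM^6$.

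4. Since $M_f\leq M^2$, Lemma~\ref{lem:projector} gives $\theta_f\leq 9\log M+\frac12\log\eta_f$. Summing over the at most $m$ orbits, we obtain $\sum\theta_f\leq(9+7)m\log M$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:theta}}

\begin{proof}
For a single $f\in\cF$, let $\cR$ consist of the constituents of $W_{f'}$ for the at most $g$ conjugates $f'$ of $f$. Then $\|\cR\|\leq g\psi(M)$ by (L1). Lemmas~\ref{lem:level} and~\ref{lem:types} give the first assertion.

For the second, let $N_1$ be the product of the primes which divide $N$ but not $w$. Put $M_0=M/N_1$. Then $M_0\leq 6w^2$ and
\[
G=\PGL_2(\ZZ/M_0)\times\prod_{p\mid N_1}\PGL_2(\FF_p).
\]
Let $\cR$ be the set of irreducible characters $\tau_0\otimes\bigotimes\tau_p$ such that $\tau_p$ takes its values in $L$ for each $p\mid N_1$. This set is Galois stable, since character fields are abelian over $\QQ$.

Let $f\in\cF$ and $p\mid N_1$. The restriction of $W_f$ to $\PGL_2(\FF_p)$ is a nonzero multiple of $W_{f,p}$, so the character of $W_{f,p}$ takes its values in $L$. The two constituents in (L2) have rational characters. Hence all constituents of $W_f$ lie in $\cR$.

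It remains to bound $\|\cR\|$. Apart from four representations of dimension $1$ or $p$, the irreducible representations of $\PGL_2(\FF_p)$ have dimension $p\pm1$. They belong to pairs $\{\chi,\chi^{-1}\}$ of distinct characters of a cyclic torus of order $p\mp1$. Their trace at a generator $x$ of the torus is $\pm(\chi(x)+\chi(x)^{-1})$. If this lies in $L$, then $\chi^w=1$. So there are at most $4+w\leq 2w$ choices for $\tau_p$, each of dimension at most $p+1$. As $3w\leq45g^2\leq 2^{6g}$, we get
\[
\|\cR\|\leq M_0^3(3w)^{s-1}N\leq(3w)^{s+5}N\leq 2^{36gs}N\leq \Xi^{36g}N.
\]
A Galois orbit contains at most $g$ elements of $\cF$, and Lemma~\ref{lem:types} completes the proof.
\end{proof}

\section{Isogeny classes}\label{sec:isog}

In this section we count the objects of $\cM(U)$ with a given newform.

\begin{proposition}\label{prop:fiber}
Each fiber of \eqref{eq:modmap} has at most $|\Pic(\OL)[2]|\,\Xi^{517g^4}$ elements.
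\end{proposition}

\subsection{Stable lattices}

Fix $f\in\cF$ and put $K=K_f$. Let $\mu\mid\ell$ be a prime of $K$ with normalized valuation $v$, which we extend to finite extensions of $K_\mu$. Let $\sigma_\infty$ be a complex conjugation, and choose eigenvectors $u_\pm\in V_\mu(A_f)$ of $\sigma_\infty$ with eigenvalues $\pm1$. In this basis we write the Galois action as $\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The values $2a(\sigma)$ and $2d(\sigma)$ equal $\tr\rho(\sigma)\pm\tr\rho(\sigma_\infty\sigma)$, so they are integral. By compactness and irreducibility, the following integers are well defined:
\[
\alpha=-\min_\sigma v(2b(\sigma)),\qquad \beta=\min_\sigma v(2c(\sigma)),\qquad m_\mu=\beta-\alpha .
\]
For a finite extension $E/K_\mu$ and $x\in E^\times$, put $\Lambda(x)=\OL_Eu_++x\OL_Eu_-$. Then
\begin{equation}\label{eq:adm}
2\rho(\sigma)\Lambda(x)\subseteq\Lambda(x)\ \textnormal{ for all }\sigma\quad\Longleftrightarrow\quad\alpha\leq v(x)\leq\beta .
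\end{equation}
For a prime $\lambda\mid\mu$ of $L$ with ramification index $e(\lambda)$ over $K$, we put $m_\lambda=e(\lambda)m_\mu$.

\begin{lemma}\label{lem:lattices}
All $m_\mu$ are nonnegative, and the following holds.
\begin{itemize}
\item[(i)] There are at most $(1+m_\lambda)|\OL_\lambda/2\OL_\lambda|^4$ homothety classes of stable lattices in $\rho_{f,\lambda}$.
\item[(ii)] At most $32g^3s$ primes $\lambda$ satisfy $m_\lambda>0$.
\item[(iii)] We have $\sum_\lambda m_\lambda\leq 2^{19}g^7\log(3N)$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (i). Let $\Lambda$ be a stable lattice, and let $\Lambda'$ be the sum of its intersections with the two eigenlines of $\sigma_\infty$. Then $2\Lambda\subseteq\Lambda'\subseteq\Lambda$. After scaling we have $\Lambda'=\Lambda(x)$, and $x$ satisfies \eqref{eq:adm}. Thus $m_\mu\geq0$, and there are at most $1+m_\lambda$ possibilities for $\Lambda'$. Given $\Lambda'$, the lattice $\Lambda$ is determined by two elements of $\frac12\Lambda'/\Lambda'$. This proves (i).

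To show (ii), let $p$ be the least prime not dividing $N$, so that $p\leq 2^s$. At most $2gs$ primes $\lambda$ divide $2Np$. Let $\lambda\nmid 2Np$ satisfy $m_\lambda>0$. By \eqref{eq:adm} there are two stable lattices which are not homothetic. Hence $\bar\rho_{f,\lambda}$ is a sum of two characters. Since $\ell\nmid M_f$, the restriction of $\bar\rho_{f,\lambda}$ to a decomposition group at $\ell$ is irreducible or has an unramified quotient. This is due to Deligne and Fontaine; see \cite[Thms 2.5, 2.6]{Edi92}. So one of the two characters, say $\chi$, is unramified at $\ell$.

Let $\sigma$ lie in an inertia group at a prime dividing $N$. By Grothendieck's monodromy theorem, the eigenvalues of $\rho(\sigma)$ are roots of unity $\zeta^{\pm1}$. The trace $\zeta+\zeta^{-1}$ lies in $K$, by Carayol's local-global compatibility \cite{Car86}. Therefore $\zeta^w=1$. It follows that $\chi^w$ is unramified at all primes, and hence trivial. Consequently $\lambda$ divides the element $\det(1-\rho({\rm Frob}_p)^w)$ of $\OL$, which does not depend on $\lambda$. By the Weil bound this element is nonzero, and its norm is at most
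\[
(1+p^{w/2})^{2g}\leq 2^{2wgs}\leq 2^{30g^3s}.
\]
So it has at most $30g^3s$ prime divisors, which proves (ii).

We turn to (iii). For each of the finitely many $\mu$ with $m_\mu>0$, choose $x_1,x_2\in K_\mu$ with $v(x_1)=\alpha$ and $v(x_2)=\beta$. Let $\Lambda_i\subset V_\mu(A_f)$ be the stable lattice generated by $\Lambda(x_i)$. By \eqref{eq:adm} we have $\Lambda(x_i)\subseteq\Lambda_i\subseteq\frac12\Lambda(x_i)$. At all other $\mu$, let $\Lambda_1=\Lambda_2$ be the $\OL_{K_\mu}$-lattice generated by the integral Tate module of $A_f$. These two families of lattices are the Tate modules of abelian varieties $B_1$ and $B_2$ isogenous to $A_f$.

An isogeny $B_1\to B_2$ is an element $y\in K^\times$ with $y\Lambda_1\subseteq\Lambda_2$ at every $\mu$. If $m_\mu>0$, then $y\Lambda(x_1)\subseteq\frac12\Lambda(x_2)$, and so $v(y)\geq m_\mu-v(2)$. Comparing volumes, we see that $\Lambda_2/y\Lambda_1$ has length at least
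\[
2v(y/2)+\alpha-\beta\geq m_\mu-4v(2).
\]
Thus every isogeny $B_1\to B_2$ has degree at least $2^{\sum m_\mu-4g}$. Corollary~\ref{cor:height}\,(iii) now gives
\[
\sum_\mu m_\mu\leq 4g+\log_2\kappa(B_1)\leq 2^{19}g^6\log(3N).
\]
Since $\sum_{\lambda\mid\mu}e(\lambda)\leq g$, assertion (iii) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fiber}}

\begin{proof}
Fix an object in the fiber over $f$. Using $\OL$-linear isogenies, we view the Tate modules of all objects in the fiber as stable lattices in the rational Tate module of the fixed one. To each object we attach the family of the homothety classes of its lattices at all $\lambda$. We have $\prod_\lambda|\OL_\lambda/2\OL_\lambda|=2^g$. Hence Lemma~\ref{lem:lattices}, \eqref{eq:xi} and the inequality between arithmetic and geometric means bound the number of such families by
\[
2^{4g}\prod_\lambda(1+m_\lambda)\leq 2^{4g}\bigl(1+2^{14}g^4\xi\bigr)^{32g^3s}\leq 2^{4g}\,\Xi^{512g^4}.
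\]
In the last step we used $1+2^{14}g^4\xi\leq\xi^{16g}$.

Suppose that $(A,\iota,\varphi)$ and $(A',\iota',\varphi')$ give the same family. Their lattices agree at almost all $\lambda$, so $A'\cong\mathfrak a\otimes_\OL A$ for a fractional ideal $\mathfrak a$. The two $I$-polarizations yield $\OL$-linear isomorphisms
\[
I\mathfrak a\otimes A\cong(\mathfrak a\otimes A)^\vee\cong\mathfrak a^{-1}\otimes A^\vee\cong I\mathfrak a^{-1}\otimes A.
\]
Hence $\mathfrak a^2\otimes A\cong A$. Since $L$ is its own centralizer in $\End^0(A)$, the ideal $\mathfrak a^2$ is principal. So each family comes from at most $|\Pic(\OL)[2]|$ pairs $(A,\iota)$, up to isomorphism. We conclude by (F2) and $2^{5g}\leq\Xi^{5g}$.
\end{proof}

\begin{remark}\label{rem:pic}
Conversely, let $(A,\iota,\varphi)\in\cM(U)$ and suppose that $\mathfrak a^2$ has a totally positive generator. Then $\mathfrak a\otimes A$ has an $I$-polarization, and its rational torsion is $\OL$-isomorphic to that of $A$. There are at least $2^{-g}|\Pic(\OL)[2]|$ such ideal classes, and they give nonisomorphic objects. Thus $Y_1(\mathfrak n)(U)$ is either empty or has at least $2^{-g}|\Pic(\OL)[2]|$ elements.
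\end{remark}

\section{Congruent newforms}\label{sec:cong}

In this section we prove Theorem B and apply it to abelian varieties with torsion.

\subsection{Proof of Theorem B}

\begin{proof}
Put $k=\OL/\lambda$. Let $f_1,\dots,f_m\in\cF$ be distinct newforms with $\bar\rho_{f_i,\lambda}\cong\bar\rho$. We write $t=\binom{r+j}{r}$ and assume for a contradiction that $m>2t$.

1. Let $\OL'=\OL_\lambda[\varpi]$, where $\varpi^2$ is a uniformizer of $\OL_\lambda$. Each $\rho_{f_i,\lambda}$ has a model $\rho_i:\Gamma_\ell\to\GL_2(\OL')$ with semisimple reduction. Indeed, if a model over $\OL_\lambda$ has reducible reduction, then we make this reduction upper triangular and conjugate by $\diag(\varpi,1)$. After a further change of basis, all $\rho_i$ reduce to the same homomorphism $\bar\rho$.

2. Let $R\subseteq\OL'^m$ be the $\OL'$-algebra generated by the matrix entries of $(\rho_1,\dots,\rho_m)$. It is finite over $\OL'$, and the coordinates of any element of $R$ are congruent modulo $\varpi$. Hence $R$ is local, with maximal ideal $\mathfrak m=R\cap\varpi\OL'^m$ and residue field $k$.

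A morphism of $\OL'$-algebras $R\to k[X]/(X^2)$ gives a continuous lift of $\bar\rho$, that is a cocycle in $Z^1(\Gamma_\ell,\ad\bar\rho)$. The lift determines the morphism, because the matrix entries generate $R$. Therefore
\[
\dim_k\mathfrak m/(\mathfrak m^2+\varpi R)\leq\dim_kZ^1(\Gamma_\ell,\ad\bar\rho)\leq r.
\]
By Nakayama's lemma, $R=\OL'[x_1,\dots,x_r]$ for some $x_1,\dots,x_r\in\mathfrak m$.

3. There are $t$ monomials of degree at most $j$ in $x_1,\dots,x_r$, and all other monomials lie in $\varpi^{j+1}\OL'^m$. So every element of $R$ is the sum of a linear combination of $t$ fixed vectors and a vector divisible by $\varpi^{j+1}$. By multilinearity, the determinant of any $m$ elements of $R$ is divisible by $\varpi^{(j+1)(m-t)}$.

4. For $n$ prime to $\ell N$, the vector $(a_n(f_i))_i$ is an integral polynomial in traces of Frobenius elements. Hence it lies in $R$. Lemma~\ref{lem:det} with $Q=\ell M$ provides a nonzero determinant $\Delta\in\OL$ of $m$ such vectors. By step 3 and $m-t>m/2$, its valuation at $\lambda$ exceeds $(j+1)m/4$. Thus
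\[
\ell^{(j+1)m/4}\leq|N_{L/\QQ}(\Delta)|\leq(\ell M)^{7gm}.
\]
Together with Lemma~\ref{lem:level}, this gives $j+1\leq 28g\log_2(2M)\leq 250g^2\log(3N)$. This contradicts the definition of $j$.
\end{proof}

\subsection{Rational torsion points}

Let $\chi_\ell$ denote the cyclotomic character modulo $\ell$.

\begin{lemma}\label{lem:eis}
For each prime $\lambda$ of $\OL$, at most $\Xi^{113g}$ newforms $f\in\cF$ satisfy $\bar\rho_{f,\lambda}\cong1\oplus\chi_\ell$.
\end{lemma}

\begin{proof}
Let $i\in\{-1,0,1\}$. We claim that $\dim H^1(\Gamma_\ell,\FF_\ell(\chi_\ell^i))\leq 3s$. At most $s$ primes divide $\ell N$. At each of them the local $H^1$ has dimension at most $3$, by local duality and the Euler characteristic formula. So it suffices to show that a class which vanishes at all these primes is zero.

Restriction to $\QQ(\zeta_\ell)$ is injective. It turns such a class into a Galois equivariant homomorphism to $\FF_\ell(\chi_\ell^i)$ which is unramified at all finite places. For $\ell\leq3$ this homomorphism is clearly zero. For $\ell\geq5$ it factors through the $\chi_\ell^i$-component of the $\ell$-part of the class group of $\QQ(\zeta_\ell)$. This component vanishes for $i=0,1$ by \cite[Prop 6.16]{Was97}. For $i=-1$ it vanishes by Herbrand's theorem \cite[Thm 6.17]{Was97}, since $\ell$ does not divide the Bernoulli number $B_2=1/6$. The claim follows.

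The adjoint of $1\oplus\chi_\ell$ is $1\oplus1\oplus\chi_\ell\oplus\chi_\ell^{-1}$. Hence Theorem B applies with $r\leq 4+12s\leq16s$, and $j\leq 250g^2s\xi$ by \eqref{eq:xi}. The number of newforms is therefore at most
\[
2\binom{16s+j}{16s}\leq 2\bigl(e(1+16g^2\xi)\bigr)^{16s}\leq 2(2^6g^2\xi)^{16s}\leq\Xi^{113g}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:torsion}
Each $(A,\iota,\varphi)\in\cM(U)$ satisfies $|A(\QQ)_{\rm tors}|\leq\Xi^{4g}$. The number of elements of $[\cM(U)]$ with $A(\QQ)_{\rm tors}\neq0$ is at most $|\Pic(\OL)[2]|\,\Xi^{635g^4}$.
\end{proposition}

\begin{proof}
Let $p$ be the least odd prime not dividing $N$, so that $p\leq2^{s+1}$. Reduction modulo $p$ is injective on $A(\QQ)_{\rm tors}$; see \cite[Appendix]{Kat81}. Hence this group has order at most $(1+\sqrt p)^{2g}\leq 2^{4gs}\leq\Xi^{4g}$.

If the $\OL$-module $A(\QQ)_{\rm tors}$ is nonzero, then it contains $\OL/\lambda$ for a prime $\lambda$ of norm at most $\Xi^{4g}$. There are at most $g\,\Xi^{4g}\leq\Xi^{5g}$ such primes. The representation $A[\lambda]$ has a nonzero fixed vector and determinant $\chi_\ell$. Thus the associated newform satisfies $\bar\rho_{f,\lambda}\cong1\oplus\chi_\ell$. By Lemma~\ref{lem:eis}, at most $\Xi^{118g}$ newforms arise in this way. We conclude by Proposition~\ref{prop:fiber}.
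\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $Y$ is separated, $Y(\ZZ_S)$ injects into $Y(U)=Y_{\ZZ[1/\nu]}(U)$. We consider the maps
\[
Y(U)\to[\cM(U)]\to\cF.
\]
If $P$ maps to $f$, then $A_P$ is isogenous to a power of $A_f$. So (i) is Corollary~\ref{cor:height}\,(i).

By (F1), Proposition~\ref{prop:fiber} and Corollary~\ref{cor:height}\,(ii), the sum in (ii) is at most
\[
|\cP|_U\,|\Pic(\OL)[2]|\,\Xi^{517g^4}\cdot2^{17}g^6\sum_{f\in\cF}\theta_f .
\]
Proposition~\ref{prop:theta}, Lemma~\ref{lem:level} and \eqref{eq:xi} give
\[
2^{17}g^6\sum_{f\in\cF}\theta_f\leq 2^{24}g^8N\,\Xi^{36g}\log(3N)\leq N\,\Xi^{61g}.
\]
Since $517g^4+61g\leq e_g$, this proves (ii). Finally, (iii) follows from (F1) and Proposition~\ref{prop:torsion}.
\end{proof}

\begin{proof}[Proof of the Corollary]
As explained in \cite[\S 11.3]{vKK19}, $Y_1(\mathfrak n)$ is a Hilbert moduli scheme of a presheaf $\cP$ on $\cM$ which agrees with $\cP_1(\mathfrak n)$ over $\ZZ[1/n]$. A level structure on $(A,\iota,\varphi)\in\cM(U)$ is a point of $A(\QQ)$ with annihilator $\mathfrak n$. In particular it is a nonzero torsion point. Hence $|\cP|_U\leq\Xi^{4g}$ by Proposition~\ref{prop:torsion}. The same proposition and (F1) then give $|Y(\ZZ_S)|\leq|\Pic(\OL)[2]|\,\Xi^{639g^4}$.
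\end{proof}

\section{The optimal height bound for arbitrary number fields}\label{sec:vojta}

This section is conditional, and it is independent of Sections~\ref{sec:det}--\ref{sec:proofs}. For a number field $F$ and a finite set $\Sigma$ of finite places of $F$, put
\[
\delta(F,\Sigma)=\frac1{[F:\QQ]}\Bigl(\log|\disc(F)|+\sum_{v\in\Sigma}\log N(v)\Bigr).
\]
We assume the following form of Vojta's inequality. It is contained in the theorem announced by OpenAI, as recorded in \cite[Thm 2.2]{JOP26}.

\medskip
\noindent{\bf (V)} {\itshape Let $W$ be a smooth projective integral variety over $\QQ$. Let $D$ be a reduced normal crossings divisor and $\mathcal B$ a big line bundle on $W$, and let $d\geq1$ and $\eta>0$. Then there are a closed subset $Z\subsetneq W$ containing $D$ and a constant $C$ such that
\[
h_{K_W+D}(x)\leq\delta(\QQ(x),\Sigma_x)+\eta\, h_{\mathcal B}(x)+C
\]
for all $x\in(W\setminus Z)(\bar\QQ)$ of degree at most $d$. Here $\Sigma_x$ is the set of places at which $x$ reduces into $D$, on a fixed model over a nonempty open subscheme of $\Spec(\ZZ)$.}

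\begin{proposition}\label{prop:vojta}
Assume {\rm(V)}. For all $g,d\geq1$ and $\epsilon>0$ there is a constant $c=c(g,d,\epsilon)$ with the following property. Let $K$ be a number field of degree at most $d$, and let $\Sigma$ be a finite set of finite places of $K$. Let $Y$ be a Hilbert moduli scheme for any totally real field of degree $g$. Then all $P\in Y(\OL_{K,\Sigma})$ satisfy
\[
h_\phi(P)\leq\bigl(\tfrac g2+\epsilon\bigr)\,\delta(K,\Sigma)+c .
\]
\end{proposition}

This is a form of the generalized Szpiro conjecture \cite{Hin07}, and its deduction follows known lines. The induction on subvarieties is modelled on Abramovich--V\'arilly-Alvarado \cite{AV17}. Positivity statements of the kind used below appear in \cite{Bru20}.

\begin{proof}
By Zarhin's trick \cite{Zar85}, $(A\times A^\vee)^4$ is principally polarized for every abelian variety $A$ over $K$. Its dimension and its height are eight times those of $A$. So it suffices to prove the inequality, for every $g$, for all principally polarized $A/K$ of dimension $g$ with good reduction outside $\Sigma$.

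Let $\mathcal A$ be the moduli variety over $\QQ$ of such abelian varieties with a full level three structure. Then $A$ gives a point $x\in\mathcal A(F)$, where $F=K(A[3])$ has bounded degree. By noetherian induction, it suffices to prove the inequality for $x$ in a dense open subset of a given closed integral subvariety $V\subseteq\mathcal A$. The case $\dim V=0$ is trivial. Otherwise choose a smooth projective $W$ with a birational morphism to the closure of $V$ in the minimal compactification. We arrange that the reduced preimage $D$ of the boundary is a normal crossings divisor. The Hodge line bundle $\omega$ pulls back to a big line bundle on $W$. Its Faltings metric has logarithmic singularities along $D$, and $h_F(A)\leq(1+\eta)h_\omega(x)+O_\eta(1)$ for every $\eta>0$; see \cite[\S 3]{Fal83}.

We claim that $K_W+D-\frac2g\omega$ is pseudoeffective. Give the Siegel space the K\"ahler form $c_1(\omega)$. Its bisectional curvature is nonpositive. Its holomorphic sectional curvature is at most that of the disc of scalar matrices, whose canonical bundle has Chern form $\frac2gc_1(\omega)$. These curvatures can only decrease on complex submanifolds. So the induced volume form satisfies $c_1(K_W)\geq\frac2gc_1(\omega)$ wherever $W\setminus D\to\mathcal A$ is an immersion. On this locus, the local weights of the resulting metric on $K_W+D-\frac2g\omega$ are plurisubharmonic. By the Schwarz lemma, the volume form has at most Poincar\'e growth along $D$. Thus the weights are locally bounded above off $D$, and they are at most $O(\log\log|z|^{-1})$ near $D=\{z=0\}$. After adding any positive multiple of $\log|z|$, they are locally bounded above and extend to plurisubharmonic functions. The claim follows, since the pseudoeffective cone is closed.

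For small rational $\eta>0$, the class $K_W+D-(\frac2g-\eta)\omega$ is therefore big. So its height is bounded below on a dense open subset. Combining this with (V) for $\mathcal B=\omega$, we obtain on a dense open subset
\[
\bigl(\tfrac2g-2\eta\bigr)h_\omega(x)\leq\delta(\QQ(x),\Sigma_x)+O(1).
\]
Let $\Sigma_F$ be the set of places of $F$ above $\Sigma$. After inverting finitely many primes in the model, every place of $F$ above $\Sigma_x$ lies in $\Sigma_F$. The exponent of a different at a place $v$ of ramification index $e$ lies between $e-1$ and $e-1+v(e)$. Further, $F/K$ has bounded degree and is unramified outside $\Sigma$ and $3$. Hence
\[
\delta(\QQ(x),\Sigma_x)\leq\delta(F,\Sigma_F)\leq\delta(K,\Sigma)+O(1).
\]
Taking $\eta$ small in terms of $g$ and $\epsilon$ completes the proof.
\end{proof}

\begin{remark}
The coefficient $g/2$ cannot be lowered for any $L$, and this does not depend on (V). Let $Y=\mathbb P^1\setminus\{0,1,\infty\}$ over $\ZZ[1/2]$, with the Legendre curve $E_t:y^2=x(x-1)(x-t)$. The abelian scheme $\OL\otimes_\ZZ E_t$, polarized by the inverse different, makes $Y$ a Hilbert moduli scheme. The point $t=2^k$ lies in $Y(\ZZ[1/N])$ for $N=\rad(2(2^k-1))\leq 2^{k+1}$. The $j$-invariant of $E_t$ has Weil height $6k\log2+O(1)$. Therefore
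\[
h_\phi(t)=g\,h_F(E_t)=\tfrac g2\,k\log 2+O(g\log k)\qquad\textnormal{as }k\to\infty.
\]
\end{remark}

{\small
\begin{thebibliography}{vKK23}

\bibitem[AV17]{AV17} D.~Abramovich and A.~V\'arilly-Alvarado, \emph{Level structures on abelian varieties and Vojta's conjecture}, Compos. Math. \textbf{153} (2017), 373--394.

\bibitem[ARS06]{ARS06} A.~Agashe, K.~Ribet and W.~Stein, \emph{The Manin constant}, Pure Appl. Math. Q. \textbf{2} (2006), 617--636.

\bibitem[ARS12]{ARS12} A.~Agashe, K.~Ribet and W.~Stein, \emph{The modular degree, congruence primes, and multiplicity one}, Number theory, analysis and geometry, Springer, 2012, 19--49.

\bibitem[Alp21a]{Alp21a} L.~Alp\"oge, \emph{Modularity and effective Mordell I}, arXiv:2109.07917.

\bibitem[Alp21b]{Alp21b} L.~Alp\"oge, \emph{Un peu d'effectivit\'e pour les vari\'et\'es modulaires de Hilbert--Blumenthal}, arXiv:2111.12466.

\bibitem[BP89]{BP89} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

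\bibitem[Bru20]{Bru20} Y.~Brunebarbe, \emph{A strong hyperbolicity property of locally symmetric varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1545--1560.

\bibitem[BH06]{BH06} C.~Bushnell and G.~Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.

\bibitem[Car86]{Car86} H.~Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{19} (1986), 409--468.

\bibitem[Cas73]{Cas73} W.~Casselman, \emph{The restriction of a representation of $\GL_2(k)$ to $\GL_2(\mathfrak o)$}, Math. Ann. \textbf{206} (1973), 311--318.

\bibitem[Edi92]{Edi92} B.~Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992), 563--594.

\bibitem[Eve84]{Eve84} J.-H.~Evertse, \emph{On equations in $S$-units and the Thue--Mahler equation}, Invent. Math. \textbf{75} (1984), 561--584.

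\bibitem[Fal83]{Fal83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[GR14]{GR14} \'E.~Gaudron and G.~R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. \textbf{163} (2014), 2057--2108.

\bibitem[HB02]{HB02} D.~R.~Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

\bibitem[HV06]{HV06} H.~Helfgott and A.~Venkatesh, \emph{Integral points on elliptic curves and $3$-torsion in class groups}, J. Amer. Math. Soc. \textbf{19} (2006), 527--550.

\bibitem[Hin07]{Hin07} M.~Hindry, \emph{Why is it difficult to compute the Mordell--Weil group?}, Diophantine geometry, Ed. Norm., Pisa, 2007, 197--219.

\bibitem[JOP26]{JOP26} K.~Jeong, G.~Oh and J.~Park, \emph{Counting elliptic curves over $\QQ$ by conductor}, arXiv:2612.24983.

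\bibitem[vK14]{vK14} R.~von K\"anel, \emph{Integral points on moduli schemes of elliptic curves}, Trans. London Math. Soc. \textbf{1} (2014), 85--115.

\bibitem[vK21]{vK21} R.~von K\"anel, \emph{The effective Shafarevich conjecture for abelian varieties of $\GL_2$-type}, Forum Math. Sigma \textbf{9} (2021), e39.

\bibitem[vKK19]{vKK19} R.~von K\"anel and A.~Kret, \emph{Integral points on Hilbert moduli schemes}, arXiv:1904.03503.

\bibitem[vKK23]{vKK23} R.~von K\"anel and A.~Kret, \emph{Integral points on coarse Hilbert moduli schemes}, arXiv:2307.06944.

\bibitem[Kat81]{Kat81} N.~Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem[KW09]{KW09} C.~Khare and J.-P.~Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. \textbf{178} (2009), 485--586.

\bibitem[Mar23]{Mar23} K.~Martin, \emph{Local conductor bounds for modular abelian varieties}, arXiv:2302.13127.

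\bibitem[Maz89]{Maz89} B.~Mazur, \emph{Deforming Galois representations}, Galois groups over $\QQ$, Springer, 1989, 385--437.

\bibitem[MY22]{MY22} M.~Miyauchi and T.~Yamauchi, \emph{A remark on conductor, depth and principal congruence subgroups}, J. Algebra \textbf{592} (2022), 424--434.

\bibitem[MP13]{MP13} M.~R.~Murty and H.~Pasten, \emph{Modular forms and effective Diophantine approximation}, J. Number Theory \textbf{133} (2013), 3739--3754.

\bibitem[Pas26]{Pas26} H.~Pasten, \emph{Improved bounds for Szpiro's conjecture}, arXiv:2609.17390.

\bibitem[Rib92]{Rib92} K.~Ribet, \emph{Abelian varieties over $\QQ$ and modular forms}, Algebra and topology 1992 (Taej\u on), KAIST, 1992, 53--79.

\bibitem[Ull00]{Ull00} E.~Ullmo, \emph{Hauteur de Faltings de quotients de $J_0(N)$, discriminants d'alg\`ebres de Hecke et congruences entre formes modulaires}, Amer. J. Math. \textbf{122} (2000), 83--115.

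\bibitem[Was97]{Was97} L.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem[Wei09]{Wei09} J.~Weinstein, \emph{Hilbert modular forms with prescribed ramification}, Int. Math. Res. Not. (2009), 1388--1420.

\bibitem[Zar85]{Zar85} Yu.~Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985), 309--321.

\end{thebibliography}}

\end{document}
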